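\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\cD}{\overline{\mathbb D}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Non-uniqueness of normalized harmonic mappings with given dilatation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\frenchspacing

\begin{abstract}\noindent We answer in the negative the uniqueness question for the harmonic Riemann mapping theorem of Hengartner and Schober. Uniqueness fails for arbitrarily small dilatations, even in domains with analytic boundary, and for generic data there are uncountably many normalized solutions.
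\end{abstract}

{\let\thefootnote\relax\footnotetext{2020 Mathematics Subject Classification: Primary 30C62; Secondary 31A05, 30E25.}}

\section{Introduction}

A conformal map of the unit disk $\D$ onto a Jordan domain $\Omega\ni0$ is determined by the conditions
\begin{equation}\label{norm}
f(0)=0,\qquad \partial f(0)>0.
\end{equation}
For sense-preserving harmonic mappings the Cauchy--Riemann equation is replaced by the Beltrami equation of the second kind,
\begin{equation}\label{bel}
\overline\partial f(z)=\overline{\omega(z)\,\partial f(z)},\qquad \|\omega\|_\infty<1,
\end{equation}
where the \emph{dilatation} $\omega$ is holomorphic in $\D$. The equation says that $f=h+\overline g$, with $h,g$ holomorphic and $g'=\omega h'$; see the monograph \cite{D} for background. By a \emph{solution} for $\omega$ and $\Omega$ we mean a homeomorphism of $\D$ onto $\Omega$ which satisfies \eqref{bel} and fixes the origin. It is \emph{normalized} if \eqref{norm} holds.

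\medskip

In 1986 Hengartner and Schober \cite{HS} proved the harmonic analogue of the Riemann mapping theorem. It provides, in particular, a normalized solution for all such $\omega$ and $\Omega$. This part of their theorem has its roots in the existence theory of Bojarski \cite{Boj}.

Whether the normalized solution is unique has, to our knowledge, remained open; the question is discussed in \cite[Chapter 7]{D}, \cite{BH} and \cite{BL}. Early uniqueness theorems for related systems, under restrictions on the data, are due to Gergen and Dressel \cite{GD}. The closest result is that of Bshouty, Hengartner and Hengartner \cite{BHH}, who proved uniqueness when $\Omega$ is strictly starlike with respect to the origin.

If $\omega$ is constant, an affine change of the target gives uniqueness in every domain. One might therefore expect uniqueness at least for small $\omega$. This is what happens for nonlinear Beltrami equations in the whole plane. Astala, Clop, Faraco, J\"a\"askel\"ainen and Sz\'ekelyhidi \cite{ACFJS} proved that their normalized homeomorphic solutions are unique when the ellipticity bound at infinity is below $3-2\sqrt2$, and that this number is sharp. We show that for \eqref{bel} there is no such threshold.

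\begin{thm}\label{main}
Let $0<k<1$.
\begin{enumerate}
\item[(a)] For every $N$ there are a Jordan domain $\Omega\ni0$ with real-analytic boundary and a polynomial $\omega$, with $\omega(0)=0$ and $\|\omega\|_\infty<k$, which admit at least $N$ normalized solutions.
\item[(b)] There are a Jordan domain $\Omega\ni 0$ and a dilatation $\omega$, continuous on $\cD$ and with $\|\omega\|_\infty<k$, which admit uncountably many normalized solutions.
\end{enumerate}
\end{thm}

The behavior in (b) is in fact the typical one. Let $\cX$ be the set of pairs $(\omega,\gamma)$ such that
\begin{enumerate}
\item[(X1)] $\omega$ is holomorphic in $\D$, continuous on $\cD$, and $\|\omega\|_\infty<1$;
\item[(X2)] $\gamma:\R/2\pi\Z\to\C\setminus\{0\}$ is continuous and injective, with winding number $1$ about the origin.
\end{enumerate}
The target $\Omega$ is the domain bounded by $\gamma$. With the uniform norm in both variables, $\cX$ is a $G_\delta$ subset of a Banach space, and hence a Baire space.

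\begin{thm}\label{generic}
For all pairs in a dense $G_\delta$ subset of $\cX$, the derivatives $\partial f(0)$ of the normalized solutions form a Cantor set.
\end{thm}

By the Kuratowski--Ulam theorem it follows that in Theorem \ref{main}(b) one domain can serve for all $k$.

Theorem \ref{generic} also has a meaning for minimal surfaces. When $\omega=q^2$, a solution lifts to the conformal parametrization $(f,\,2\im\int qh'\,dz)$ of a minimal graph over $\Omega$, whose Gauss map is determined by $q$. Distinct normalized solutions give distinct graphs, even up to vertical translation. The dilatations without zeros on $\cD$ are squares and form an open set. Hence uncountably many minimal graphs over one domain can have the same Gauss map in normalized conformal parameters.

\medskip

In the positive direction, for smooth domains uniqueness is restored by a normalization at the boundary, or by a bound on $\omega$ which depends on the domain.

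\begin{thm}\label{smooth}
Let $\Omega\ni0$ be a Jordan domain with $C^\infty$ boundary.
\begin{enumerate}
\item[(a)] For every dilatation $\omega$ with $\|\omega\|_\infty<1$ and every $p\in\partial\Omega$ there is exactly one solution with $f(1)=p$. Two distinct solutions agree at no point of $\cD\setminus\{0\}$, and their derivatives $\partial f(0)$ are different.
\item[(b)] There is $k(\Omega)>0$ such that the normalized solution is unique whenever $\|\omega\|_\infty<k(\Omega)$.
\end{enumerate}
\end{thm}

Our starting point is the idea of \cite{ACFJS}: the difference of two solutions is quasiregular, so the Sto\"ilow factorization lets one count its zeros against its behavior at the boundary. In \cite{ACFJS} the normalization produces one zero too many. Here the count allows exactly one zero, and the origin uses it up. Consequently the solutions form a closed flow $f_t$, and $t\mapsto\partial f_t(0)$ is a Jordan curve. A second winding count expresses the spiralling of this curve about one of its points in terms of a linear boundary problem. We then make the spiralling large by adding many small oscillations to the data. In $\omega$ they cancel like martingale differences, whereas their contributions to the spiralling all have the same sign.

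The count in Lemma \ref{count} belongs to the classical theory of Riemann--Hilbert problems \cite{V}. The passage from martingales on a torus to lacunary frequencies is the transference used by Bourgain \cite{Bou}. For the relation between martingales and conformal maps see Makarov \cite{M}. Lemma \ref{inj} is a variant of Becker's univalence criterion \cite{Be}.

We do not know whether the uniqueness in Theorem \ref{smooth}(a) holds in every Jordan domain. Nor do we know which domains have a unique normalized solution for all dilatations.

\section{Smooth domains, Theorem \ref{smooth}}

We write $\T=\partial\D$, $\|\cdot\|$ for the uniform norm, and $K=(1+\|\omega\|)/(1-\|\omega\|)$. For a real function $v$ on $\T$, let $B_v$ be the holomorphic function in $\D$ with $\im B_v=v$ on $\T$ and $\re B_v(0)=0$. The Schwarz formula gives
\begin{equation}\label{schwarz}
|B_v(0)|\le\|v\|,\qquad (1-|z|^2)|B_v'(z)|\le2\|v\|.
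\end{equation}
Besides the measurable Riemann mapping theorem we use the following classical facts; see \cite{AIM,D,P}.
\begin{itemize}
\item (Sto\"ilow) A nonconstant $K$-quasiregular map of $\D$ equals $P\circ\chi$, where $P$ is holomorphic and $\chi$ is a $K$-quasiconformal map of $\D$ onto itself fixing $0$.
\item (Mori) Such maps $\chi$ satisfy $|\chi(z)-\chi(w)|\le16|z-w|^{1/K}$, and form a compact family of homeomorphisms of $\cD$.
\item (Rad\'o) If curves $\gamma_n$ as in (X2) converge uniformly to such a curve $\gamma$, then the normalized Riemann maps converge uniformly on $\cD$.
\item (Privalov) The map $v\mapsto B_v$ is bounded from $C^\alpha(\T)$ to $C^\alpha(\cD)$ for $0<\alpha<1$.
\item (Lewy) A locally injective planar harmonic map has nonzero Jacobian.
\end{itemize}

Let $\cH_\omega$ be the real vector space of continuous functions on $\cD$ which satisfy \eqref{bel} and vanish at $0$. The equation may be read in the weak sense, since it implies $\overline{\Delta f}=\omega\Delta f$ and thus $\Delta f=0$. The nonzero elements of $\cH_\omega$ are $K$-quasiregular. In particular every solution has the form
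\begin{equation}\label{factor}
f=\phi\circ\psi,
\end{equation}
where $\phi$ is the normalized Riemann map of $\Omega$ and $\psi$ is in Mori's family. So $f$ is a homeomorphism of $\cD$ onto $\overline\Omega$, and $\partial f(0)\ne0$ by Lewy's theorem.

\begin{lem}\label{compact}
Let $\gamma_n\to\gamma$ uniformly, all curves being as in (X2), and let $\omega_n\to\omega$ locally uniformly, with $\sup_n\|\omega_n\|<1$. If $f_n$ is a solution for $(\omega_n,\gamma_n)$, then a subsequence converges uniformly on $\cD$ to a solution for $(\omega,\gamma)$.
\end{lem}

\begin{proof}
Apply the theorems of Rad\'o and Mori to the two factors in \eqref{factor}. The maps are harmonic, so their derivatives converge locally uniformly and \eqref{bel} passes to the limit.
\end{proof}

\begin{lem}\label{count}
Let $\tau:\T\to\T$ be of class $C^\alpha$ and have degree one. Suppose that $\Phi\in\cH_\omega$ is not identically zero and $\Phi(z)\in\R\,\tau(z)$ for $z\in\T$. Then:
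\begin{enumerate}
\item[(i)] $\Phi$ has no zero in $\cD\setminus\{0\}$, and $\partial\Phi(0)\neq0$;
\item[(ii)] $\Phi$ is determined by $\omega$ and $\tau$ up to a real factor;
\item[(iii)] $\Phi/\|\Phi\|$ has a modulus of continuity depending only on $\alpha$ and on upper bounds for $K$ and $\|\tau\|_{C^\alpha}$.
\end{enumerate}
\end{lem}

\begin{proof}
Factor $\Phi=P\circ\chi$. By Mori's theorem $\tau(\chi^{-1}(\zeta))=\zeta e^{iv(\zeta)}$ with $v$ real and H\"older continuous, and we may take $|v(1)|\le\pi$. Since $P(0)=0$, the function $e^{-B_v}P/\zeta$ is holomorphic in $\D$ and continuous on $\cD$. It is real on $\T$, hence equal to a real constant $\nu\ne0$. Thus
$$
\Phi=\nu\,\chi\,e^{B_v\circ\chi}.
$$
This shows that $\Phi$ vanishes only at $0$ and is injective near $0$, and (i) follows from Lewy's theorem. The theorems of Mori and Privalov give (iii). If there were two linearly independent functions $\Phi$, a nontrivial real combination would vanish at $z=1$, contrary to (i).
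\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
We first recall the usual existence argument. Suppose that $\omega$ is continuous on $\cD$. For $u\in C(\overline\Omega)$ with $|u|\le1$, let $Tu$ be the quasiconformal map of $\Omega$ onto $\D$ with Beltrami coefficient $-\overline{\omega\circ u}$ which sends $0$ to $0$ and $p$ to $1$. The operator $T$ is continuous in the uniform norm, and its range is relatively compact by Mori's theorem. By Schauder's theorem it has a fixed point $u$. Then $f=u^{-1}$ satisfies \eqref{bel}, $f(0)=0$ and $f(1)=p$. For general $\omega$, apply this to $\omega(rz)$, let $r\to1$ and use Lemma \ref{compact}.

Now let $f=\phi\circ\psi$ and $\tilde f=\phi\circ\tilde\psi$ be distinct solutions. As $\partial\Omega$ is smooth, $\phi$ is a diffeomorphism of $\cD$ onto $\overline\Omega$. Hence the difference quotient $Q(a,b)=(\phi(a)-\phi(b))/(a-b)$ is smooth and has no zeros on $\cD\times\cD$. On $\T$ the product $\psi\tilde\psi$ has degree two, so it has a continuous square root of degree one, and $\tilde\psi-\psi\in i\R\,(\psi\tilde\psi)^{1/2}$. Therefore
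\begin{equation}\label{secant}
\tilde f-f\in\R\,\tau\quad\text{on }\T,\qquad
\tau=i\,(\psi\tilde\psi)^{1/2}\,\frac{Q(\psi,\tilde\psi)}{|Q(\psi,\tilde\psi)|}.
\end{equation}
Since $Q$ has a continuous logarithm, $\tau$ has degree one. Its H\"older exponent and norm are controlled by $K$ and $\Omega$. Lemma \ref{count}(i), applied to $\tilde f-f$, completes the proof of (a).

If (b) fails, there are dilatations with $\|\omega_n\|\to0$ and corresponding normalized solutions $f_n\ne\tilde f_n$. By Lemma \ref{compact} both sequences converge to $\phi$. By \eqref{secant} and Lemma \ref{count}(iii), a subsequence of $(\tilde f_n-f_n)/\|\tilde f_n-f_n\|$ converges uniformly to a holomorphic $\Phi\not\equiv0$, with $\Phi(0)=0$ and $\Phi\in\R\,iz\phi'$ on $\T$. So $\Phi$ is a nonzero real multiple of $iz\phi'$. But $\Phi'(0)$ is a limit of real numbers, a contradiction.
\end{proof}

\medskip

Call $x=(\omega,\gamma)\in\cX$ \emph{smooth} if $\partial\Omega$ is a $C^\infty$ curve; no smoothness is asked of the parametrization $\gamma$. Smooth pairs are dense, since $\gamma$ is approximated by the curves $\phi(r\phi^{-1}(\gamma))$, $r<1$, which bound analytic domains. For smooth $x$, let $f_t$ be the solution with $f_t(1)=\gamma(t)$, and put
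$$
c_x(t)=\partial f_t(0).
$$
By Lemma \ref{compact} and the uniqueness just proved, $f_t$ depends continuously on $t$ and on the smooth pair $x$. Hence \emph{$c_x$ is a Jordan curve in $\C\setminus\{0\}$ which depends continuously, in the uniform norm, on the smooth pair $x$}. The normalized solutions correspond to its points on the positive real axis.

We next measure how $c_x$ spirals about $c_x(0)$. Write $f=f_0$. By \eqref{secant} and Lemma \ref{count}(iii), the functions $(f_t-f)/\|f_t-f\|$ have uniform limit points as $t\downarrow0$. Each is an element of $\cH_\omega$ of norm one whose value at $z\in\T$ is tangent to $\partial\Omega$ at $f(z)$, and points forward when $z=1$. By Lemma \ref{count}(i) and (ii) there is only one such element. Thus
\begin{equation}\label{field}
\frac{f_t-f}{\|f_t-f\|}\longrightarrow F\qquad\text{uniformly on $\cD$ as }t\downarrow0.
\end{equation}
We call any positive multiple of $F$ a \emph{tangent field} of $f$.

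Say that a solution $f=h+\overline g$ is \emph{regular} if $\omega$ and $h$ are holomorphic near $\cD$ and $h'\ne0$ on $\cD$. Then $\partial\Omega$ is analytic. The angular derivative
$$
f_\theta=izh'+\overline{\omega\,izh'}
$$
vanishes only at $0$, and the tangent fields are exactly the $F\in\cH_\omega$ with $F/f_\theta>0$ on $\T$.

Assume in addition that $\omega(0)=0$. Then for $\Phi\in\cH_\omega$ the quotient $\Phi/z$ is continuous on $\cD$, with value $\partial\Phi(0)$ at the origin. Also, by the interior gradient estimate,
\begin{equation}\label{divide}
\|\Phi/z\|\le C\|\Phi\|\qquad\text{for every harmonic $\Phi$ with $\Phi(0)=0$.}
\end{equation}
The quotient $f_\theta/z$ is continuous as well. So $F/f_\theta$ is continuous and has no zeros on $\cD$. We define the \emph{twist} $\tw(f)$ as the value at $0$ of the continuous branch of $\arg(F/f_\theta)$ which vanishes on $\T$.

\begin{lem}\label{spiral}
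Suppose that $\omega(0)=0$ and that $f=f_0$ is regular. Let $\ell(t)$, $0\le t\le2\pi$, be the continuous logarithm of $c_x(t)/c_x(0)$ with $\ell(0)=0$. Then $\ell(2\pi)=2\pi i$ and $\ell(t)\ne0$ for $t>0$. The continuous branch of the argument with $\arg\ell(2\pi)=\pi/2$ satisfies
$$
\lim_{t\downarrow0}\arg\ell(t)=\frac\pi2+\tw(f).
$$
\end{lem}

\begin{proof}
Let $\Lambda(t,z)$ be the continuous logarithm of $f_t(z)/f(z)$ on $[0,2\pi]\times\cD$ with $\Lambda(0,\cdot)=0$, so that $\ell(t)=\Lambda(t,0)$. The function $\Lambda(2\pi,\cdot)$ is constant, and evaluation at $z=1$ shows that it equals $2\pi i$. By Theorem \ref{smooth}(a), $\Lambda\ne0$ for $0<t<2\pi$. So $\arg\Lambda$ has a continuous branch on $(0,2\pi]\times\cD$ which equals $\pi/2$ at $t=2\pi$.

Let $z_*\in\T$ be a maximum point of $|f|$. All $f_t$ have the same image, so $\re\Lambda(t,z_*)\le0$. Hence $\arg\Lambda(t,z_*)\in[\pi/2,3\pi/2]$ for every $t>0$. By \eqref{field} and \eqref{divide}, $\Lambda(t,\cdot)/\|f_t-f\|\to F/f$ uniformly as $t\downarrow0$. Therefore $\arg\Lambda(t,\cdot)$ converges to a continuous branch $\alpha$ of $\arg(F/f)$, and $\alpha(z_*)\in[\pi/2,3\pi/2]$.

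The same reasoning applies to the family $f(e^{it}z)$ in place of $f_t(z)$. The corresponding logarithm $\tilde\Lambda$ is nonzero for $t>0$ because $f$ is injective. It satisfies $\tilde\Lambda(t,0)=it$, and $\tilde\Lambda/t\to f_\theta/f$ uniformly. We obtain a continuous branch $\tilde\alpha$ of $\arg(f_\theta/f)$ with $\tilde\alpha(0)=\pi/2$ and $\tilde\alpha(z_*)\in[\pi/2,3\pi/2]$.

Now $\alpha-\tilde\alpha$ is a branch of $\arg(F/f_\theta)$. On $\T$ it is a constant multiple of $2\pi$, and its modulus at $z_*$ is at most $\pi$. So it vanishes on $\T$, and $\alpha(0)=\pi/2+\tw(f)$.
\end{proof}

\section{Solutions with large twist}

In this section we show that the twist is unbounded near every regular solution. The target domain is allowed to change.

\begin{lem}\label{large}
Let $f_0$ be a regular normalized solution with dilatation $\omega_0$, where $\omega_0(0)=0$. Then there are regular normalized solutions $f$, with dilatations $\omega$ vanishing at $0$, for which $\|\omega-\omega_0\|+\|f-f_0\|$ is arbitrarily small while $|\tw(f)|$ is arbitrarily large.
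\end{lem}

The plan is to choose $\omega$ and the tangent field first, and to recover $f$ afterwards. Given $F\in\cH_\omega$, put
$$
E=F-\overline{\omega F}.
$$
The same real-linear operation, which is invertible, takes $f_\theta$ to $(1-|\omega|^2)izh'$. Hence
\begin{equation}\label{tangent}
F\text{ is a tangent field of }f\quad\Longleftrightarrow\quad\frac{E}{izh'}>0\ \text{ on }\T.
\end{equation}
Suppose this holds and $\omega(0)=0$. The functions $(F-s\overline{\omega F})/(f_\theta-s\overline{\omega f_\theta})$, $0\le s\le1$, have no zeros on $\cD$, are positive on $\T$, and all take the same value at $0$. Consequently
\begin{equation}\label{twE}
\tw(f)=\Bigl(\arg\frac{E}{izh'}\Bigr)(0),\qquad\text{with the branch vanishing on }\T.
\end{equation}
Since $\arg h'$ is harmonic, our task is to make the mean of $\arg(E/z)$ over $\T$ differ greatly from its value at the origin.

\medskip

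We first solve a model problem, in which the rapidly oscillating powers of $z$ are replaced by independent variables $\zeta_0,\dots,\zeta_J\in\T$. Let $\omega_0,F_0$ be continuous functions of $\zeta_0$. For $1\le j\le J$ let $a_j,b_j$ be continuous functions of $\zeta_0,\dots,\zeta_{j-1}$. We switch these on one after another by setting, for $0\le s\le J$,
$$
a_{j,s}=\rho_j(s)a_j,\qquad b_{j,s}=\rho_j(s)b_j,\qquad \rho_j(s)=\min\{1,(s-j+1)_+\}.
$$
Define
\begin{equation}\label{model}
\begin{aligned}
\omega_s&=\omega_0+\sum_ja_{j,s}\zeta_j,\\
F_s&=F_0+\sum_jb_{j,s}\zeta_j+\overline{\sum_jb_{j,s}\zeta_j\Bigl(\omega_0+\sum_{l<j}a_{l,s}\zeta_l+\tfrac12a_{j,s}\zeta_j\Bigr)},
\end{aligned}
\end{equation}
and $E_s=F_s-\overline{\omega_sF_s}$.

\begin{lem}\label{torus}
Let $m\ge1$ be an integer, let $\eps>0$ and $\|\omega_0\|+\eps\le k<1$, and suppose that $F_0$ has no zeros. Then $J$, $a_j$ and $b_j$ can be chosen so that the following holds.
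\begin{enumerate}
\item[(i)] $|\omega_s-\omega_0|\le\eps$ and $E_s\ne0$ for all $s$.
\item[(ii)] The increment $V$ of $\arg E_s$, as $s$ runs from $0$ to $J$, has the form
$$
V=2\pi m+\sum_{j=1}^JV_j+R,\qquad\|V_j\|\le\eps,\quad\|R\|\le\eps.
$$
Here $V_j$ is a real continuous function of $\zeta_0,\dots,\zeta_j$ with mean zero in the variable $\zeta_j$.
\end{enumerate}
\end{lem}

\begin{proof}
In this proof $C$ and the implied constants depend only on $k$. Consider first a single step, $j-1\le s\le j$. Write $\omega,F,E$ for the values at time $j-1$, and assume that $|\omega|\le k$ and $E\ne0$. Put $\zeta=\zeta_j$, $a=a_{j,s}$ and $b_{j,s}=\eta E$, and suppose that $0\le a\le|\eta|$. Then
$$
\omega_s=\omega+a\zeta,\qquad F_s=F+\eta E\zeta+\overline{\eta E\zeta(\omega+a\zeta/2)}.
$$
Multiplying out, we get $E_s/E=1+u\zeta+r$, where $u=(1-|\omega|^2)\eta$ and
$$
r=-a\overline\zeta\,\frac{\overline F}{E}-a\omega\eta-\frac a2\Bigl(\overline\eta\,\overline\zeta^{\,2}\frac{\overline E}{E}+\overline\omega\eta\zeta^2+a\eta\zeta\Bigr).
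$$
Note that $|F|\le|E|/(1-k)$. So if $|\eta|$ is below a constant depending on $k$, then $r=O(a)$ and
\begin{equation}\label{step1}
|E_s/E-1|\le\tfrac12,\qquad|\arg(E_s/E)|\le C|\eta|.
\end{equation}
Moreover,
$$
\log(E_s/E)=\log(1+u\zeta)+r(1-u\zeta)+O(a|\eta|^2+a^2).
$$
The first term has mean zero in $\zeta$. Since $(1-|\omega|^2)\overline F=\overline E+\omega E$, the mean of the second is $-a\omega\eta+ua\overline F/E=a\eta\overline E/E$. Thus
\begin{equation}\label{step2}
\int_\T\log\frac{E_s}{E}\,\frac{|d\zeta|}{2\pi}=a\eta\,\frac{\overline E}{E}+O(a|\eta|^2+a^2).
\end{equation}

Next we choose the $a_j$. Take $J=Mn$, and divide the indices into $M$ consecutive blocks of length $n$. Put $\kappa=\eps/M$ and $\sigma=\kappa/(4\sqrt n)$. In the first block let
$$
w_0=0,\qquad a_j=\sigma\bigl(1-|w_{j-1}|/\kappa\bigr),\qquad w_j=w_{j-1}+a_j\zeta_j.
$$
In every other block use the same rule with the variables of that block, starting again from $w=0$. By induction $|w_j|\le\kappa$ and $0\le a_j\le\sigma$. It follows that $|\omega_s-\omega_0|\le M\kappa=\eps$.

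Let $S$ be the sum of $a_j^2$ over a block, and let $\EE$ denote the mean over the torus. Then $0\le S\le\kappa^2/16$. By orthogonality $\EE|w_j|^2\le\kappa^2/16$, so $\EE a_j\ge3\sigma/4$ and $\EE S\ge\kappa^2/32$. The number $\EE S$ is the same for all blocks. Put
$$
\delta=\frac{2\pi m}{M},\qquad A=\frac{\delta}{\EE S}.
$$
Then
\begin{equation}\label{A}
0\le AS\le2\delta,\qquad 1\le A\le32\,\delta/\kappa^2.
\end{equation}
In particular $A$ is bounded independently of $n$, whereas $\sigma\to0$ as $n\to\infty$.

Finally define, recursively,
$$
b_j=\eta_jE_{j-1},\qquad\eta_j=iAa_j\,E_{j-1}\big/\,\overline{E_{j-1}}.
$$
We have $a_j\le|\eta_j|\le A\sigma$. So for large $n$ the estimate \eqref{step1} applies at every step, the recursion is well defined, and (i) holds. By \eqref{step1} and \eqref{step2},
$$
\arg(E_j/E_{j-1})=Aa_j^2+Y_j+R_j,\qquad|Y_j|\le CA\sigma,\quad|R_j|\le C(A^2\sigma+1)a_j^2,
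$$
where $Y_j$ depends on $\zeta_0,\dots,\zeta_j$ and has mean zero in $\zeta_j$.

Let $\EE_j$ denote the mean in the variables $\zeta_l$ with $l>j$. For each block we write $AS=\delta+\sum Z_j$, the sum being over that block, with $Z_j=\EE_j(AS)-\EE_{j-1}(AS)$. By \eqref{A}, $|Z_j|\le2\delta$. Since $M\delta=2\pi m$, we obtain the formula in (ii) with $V_j=Y_j+Z_j$ and $R=\sum R_j$, and
$$
\|V_j\|\le CA\sigma+\frac{4\pi m}M,\qquad\|R\|\le C(A^2\sigma+1)\frac{\eps^2}{16M}.
$$
Both bounds are at most $\eps$ if first $M$ and then $n$ is taken large.
\end{proof}

We also need to know that the map we recover is injective.

\begin{lem}\label{inj}
Let $f_0=h_0+\overline{g_0}$ be a regular solution with dilatation $\omega_0$. Let $B$ and $\omega$ be holomorphic near $\cD$, and suppose that
$$
|B(0)|\le\beta,\qquad(1-|z|)|B'(z)|\le\beta\ \text{ in }\D,\qquad\|\omega-\omega_0\|\le\beta.
$$
Define $f=h+\overline g\in\cH_\omega$ by $h'=h_0'e^B$. If $\beta$ is small enough, depending only on $f_0$, then $f$ is injective on $\cD$ and $\|f-f_0\|\le C(f_0)\beta$.
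\end{lem}

\begin{proof}
Here the constants depend on $f_0$, and $\beta\le1/2$. We have $|e^B-1|\le e^\beta(1-|z|)^{-\beta}-1$. Integration along radii gives $\|f-f_0\|\le C\beta$.

Let $z_1,z_2\in\cD$ with $0<d=|z_1-z_2|\le1/2$, and put $z_j^*=(1-d)z_j$. Join $z_1$ to $z_2$ by the polygonal path $\Gamma$ through $z_1^*$ and $z_2^*$, which has length at most $3d$. On the middle segment $|B-B(z_1^*)|\le\beta$. At the points $(1-t)z_j$, $0<t\le d$, we have $|B-B(z_1^*)|\le\beta+\beta\log(d/t)$. Hence
$$
\int_\Gamma\bigl|e^{B-B(z_1^*)}-1\bigr|\,|dz|\le C\beta d.
$$
The functions $\log h_0'$ and $\omega_0$ are Lipschitz. So, with $P=h'(z_1^*)(z_2-z_1)$,
$$
f(z_2)-f(z_1)=\int_\Gamma h'\,dz+\overline{\int_\Gamma\omega h'\,dz}=P+\overline{\omega_0(z_1^*)P}+O\bigl((\beta+d)|P|\bigr).
$$
As $\|\omega_0\|<1$, this is nonzero when $\beta$ and $d$ are below some $d_0=d_0(f_0)>0$. For $|z_1-z_2|\ge d_0$ the quantity $|f_0(z_1)-f_0(z_2)|$ has a positive lower bound, and the uniform estimate shows that $f(z_1)\ne f(z_2)$ for small $\beta$.
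\end{proof}

\begin{proof}[Proof of Lemma \ref{large}]
Let $F_0$ be a tangent field of $f_0=h_0+\overline{g_0}$. Fix $m\ge1$ and a small $\eps>0$. Apply Lemma \ref{torus} to the boundary values of $\omega_0$ and $F_0$. We turn the model into a true element of some $\cH_\omega$ by restricting it to the curve
\begin{equation}\label{curve}
(\zeta_0,\zeta_1,\dots,\zeta_J)=\bigl(z,z^\lambda,\dots,z^{\lambda^J}\bigr),\qquad z\in\T,
\end{equation}
where $\lambda$ is a large integer.

First approximate $a_j,b_j$ uniformly by trigonometric polynomials $\hat a_j,\hat b_j$ in $\zeta_0,\dots,\zeta_{j-1}$. Also approximate $\omega_0$ and $F_0$, uniformly on $\cD$, by $\hat\omega_0$ and $\hat F_0=\hat H_0+\overline{\int_0^z\hat\omega_0\,d\hat H_0}$, where $\hat\omega_0,\hat H_0$ are polynomials vanishing at $0$. For this one replaces $z$ by $rz$ and truncates the Taylor series. The expressions \eqref{model} depend continuously on the data, so they change as little as we please, uniformly in $s$.

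On the curve \eqref{curve}, $\hat a_j\zeta_j$ and $\hat b_j\zeta_j$ are sums of a fixed number of monomials $z^p$, with fixed coefficients and with $p=\lambda^j+O(\lambda^{j-1})$. We say that these monomials have level $j$, and that those of $\hat\omega_0,\hat H_0$ have level $0$. For large $\lambda$,
$$
\hat\omega_s=\hat\omega_0+\sum_j\rho_j(s)\hat a_j\zeta_j,\qquad\hat H_s=\hat H_0+\sum_j\rho_j(s)\hat b_j\zeta_j
$$
are polynomials in $z$ vanishing at $0$, and $\hat H_s'(0)$ is independent of $s$. Set
$$
\hat F_s=\hat H_s+\overline{\int_0^z\hat\omega_s\,d\hat H_s},\qquad\hat E_s=\hat F_s-\overline{\hat\omega_s\hat F_s}.
$$
We have $\int_0^zz^p\,d(z^q)=\frac q{p+q}z^{p+q}$. As $\lambda\to\infty$, the factor $q/(p+q)$ tends to $1$ if $z^q$ has the higher level, to $0$ if $z^p$ has the higher level, and to $1/2$ if they have the same positive level. These are precisely the coefficients in \eqref{model}.

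Thus, if the approximations are good enough and $\lambda$ is large, then $\hat\omega_s$ and $\hat E_s$ are as close as we please on $\T$ to the restrictions of $\omega_s$ and $E_s$ to \eqref{curve}, uniformly in $s$. In particular $\hat E_s\ne0$ on $\T$, and $\|\hat\omega_s-\omega_0\|\le2\eps$ by the maximum principle.

By \eqref{divide}, $\hat E_0/z$ is uniformly close on $\cD$ to the nonvanishing function $E_0/z$. So $\hat F_0$, and by homotopy every $\hat F_s$, has winding number one on $\T$. Since $\hat F_s$ is quasiregular, the argument principle shows that its only zero is the origin. Hence $\hat E_s/z$ is continuous and nonzero on $[0,J]\times\cD$, and its value at $z=0$ does not depend on $s$.

Put $\omega=\hat\omega_J$, $F=\hat F_J$ and $E=\hat E_J$. Following the argument from $s=0$ to $s=J$, we find a continuous branch $U$ of $\arg(E/E_0)$ on $\cD$ such that
$$
|U(0)|\le\eps,\qquad|U(z)-V(z,z^\lambda,\dots,z^{\lambda^J})|\le\eps\quad\text{on }\T.
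$$
Before choosing $\lambda$, we may replace each $V_j$ by a Fej\'er mean which is within $\eps/J$ of it. This preserves the bound $\|V_j\|\le\eps$ and the vanishing of the mean in $\zeta_j$. Let $v_j$ be the restriction of this Fej\'er mean to \eqref{curve}. Then
\begin{equation}\label{U}
U-2\pi m=\sum_{j=1}^Jv_j+e\quad\text{on }\T,\qquad\|v_j\|\le\eps,\quad\|e\|\le3\eps.
\end{equation}

Let $B=B_{U-2\pi m}$. By \eqref{tangent} for $f_0$, on $\T$ the function $U$ is an argument of $E/(izh_0')$. It is therefore real-analytic there, and $B$ is holomorphic near $\cD$.

For large $\lambda$, each $B_{v_j}$ is a sum of a fixed number of monomials $z^p$, with fixed coefficients and $\lambda^j/2\le p\le C\lambda^j$, where $C$ is independent of $\lambda$. Given $z\in\D$, at most one index $j$ satisfies
$$
\lambda^{-1/2}<\lambda^j(1-|z|)\le\lambda^{1/2}.
$$
For the monomials belonging to the other indices, $(1-|z|)\,p|z|^{p-1}\to0$ as $\lambda\to\infty$, uniformly in $z$. To the exceptional term and to $e$ we apply \eqref{schwarz}. So \eqref{U} yields, for large $\lambda$,
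$$
|B(0)|\le3\eps,\qquad(1-|z|)|B'(z)|\le9\eps.
$$

Define $f=h+\overline g\in\cH_\omega$ by $h'=h_0'e^B$. By Lemma \ref{inj}, if $\eps$ is small, then $f$ is a regular solution for $\omega$ and the domain $f(\D)$, and $\|f-f_0\|\le C(f_0)\eps$. The function
$$
\arg\frac{E_0}{izh_0'}+U-2\pi m-\im B,
$$
where the first term is the branch in \eqref{twE}, is a continuous argument of $E/(izh')$ on $\cD$. It vanishes on $\T$. By \eqref{tangent} and \eqref{twE}, $F$ is a tangent field of $f$ and
$$
|\tw(f)-\tw(f_0)+2\pi m|\le|U(0)|+|B(0)|\le4\eps.
$$

It remains to normalize. The number $\mu=e^{-B(0)}$ has modulus one, and $|\mu-1|\le3\eps$. The map $\mu f$ is normalized, has dilatation $\overline\mu\omega/\mu$, and has the same twist as $f$. Since $m$ and $\eps$ were arbitrary, the lemma follows.
\end{proof}

\section{Counterexamples, Theorems \ref{main} and \ref{generic}}

Both theorems follow from the fact that any normalized solution can be split into many, in a way which survives further small changes of the data.

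\begin{lem}\label{split}
Let $f$ be a normalized solution for $x=(\omega,\gamma)\in\cX$. Let $I\subset(0,\infty)$ be an open interval containing $\partial f(0)$, and let $N\ge1$. Then every open neighborhood $\cU$ of $x$ contains a nonempty open set $\cU'$ such that every pair in $\cU'$ has $N$ normalized solutions whose derivatives at $0$ are distinct points of $I$. Moreover, $\cU'$ contains a pair whose dilatation takes the value $\omega(0)$ at the origin.
\end{lem}

\begin{proof}
Write $\gamma=f\circ\xi$, where $\xi:\R/2\pi\Z\to\T$ is a homeomorphism. After a shift of the parameter, $\xi(0)=1$. Replacing $\omega$, $f$, $\gamma$ by $\omega(rz)$, $f(rz)$, $f(r\xi)$, with $r<1$ close to $1$, we may assume that $f$ is regular.

We first look for a smooth pair $y\in\cU$, whose dilatation has the value $\omega(0)$ at the origin, and for disjoint closed intervals $T_1,\dots,T_N\subset(0,2\pi)$ such that
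\begin{equation}\label{cross}
\re c_y\in I\ \text{ on }T_j,\qquad\im c_y\text{ has opposite signs at the ends of }T_j.
\end{equation}
For this we may assume that $\omega(0)=0$. Indeed, put $\alpha=\omega(0)$ and compose all solutions with $w\mapsto(w-\overline{\alpha w})/(1-|\alpha|^2)$. A dilatation $\tilde\omega$ with $\tilde\omega(0)=\alpha$ then becomes $(\tilde\omega-\alpha)/(1-\overline\alpha\tilde\omega)$, while the derivative $\partial f(0)$ is unchanged. This is a homeomorphism from the pairs with $\tilde\omega(0)=\alpha$ onto the pairs with $\tilde\omega(0)=0$. It preserves smoothness, regularity and the curves $c_x$.

Lemma \ref{large} now gives regular normalized solutions $f^{(n)}\to f$, with dilatations $\omega^{(n)}\to\omega$ vanishing at $0$, such that $|\tw(f^{(n)})|\to\infty$. The smooth pairs $x_n=(\omega^{(n)},f^{(n)}\circ\xi)$ converge to $x$. Hence $c_{x_n}\to c_x$ uniformly, and the logarithms $\ell_n$ of Lemma \ref{spiral} converge uniformly to $\ell$.

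Fix $t_1\in(0,2\pi)$ so that $\re c_x\in I$ on $[0,t_1]$. The same then holds for $c_{x_n}$ when $n$ is large. Since $\ell$ has no zeros on $[t_1,2\pi]$, we have $\arg\ell_n(t_1)\to\arg\ell(t_1)$. By Lemma \ref{spiral}, the increment of $\arg\ell_n$ over $(0,t_1]$ therefore tends to infinity in modulus. For large $n$, $\arg\ell_n$ takes $2N$ consecutive values in $\pi/2+\pi\Z$ at increasing times in $(0,t_1]$. At these times $\im\ell_n$ alternates in sign. So does $\im c_{x_n}$, because $\im\ell_n=\arg c_{x_n}\in(-\pi/2,\pi/2)$ on $[0,t_1]$. Grouping the times in pairs, we get \eqref{cross} with $y=x_n$.

The curve $c_y$ is injective. So the arcs $c_y(T_j)$ have disjoint compact neighborhoods $W_j$ in the strip $\{w:\re w\in I\}$. Choose an open neighborhood $\cU'\subset\cU$ of $y$ so small that every smooth $y'\in\cU'$ satisfies \eqref{cross} and $c_{y'}(T_j)\subset W_j$. By the intermediate value theorem, each such $y'$ has, for every $j$, a normalized solution whose derivative at $0$ lies in $W_j$. Smooth pairs are dense, and Lemma \ref{compact} extends this conclusion to all of $\cU'$.
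\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Let $\mathcal N(x)\subset(0,\infty)$ be the set of derivatives $\partial f(0)$ of the normalized solutions for $x$. It is nonempty by the existence theorem of \cite{HS}, and compact by Lemma \ref{compact}.

For an open interval $I\subset(0,\infty)$ with rational endpoints, let $\mathcal G_I$ be the interior of the set of pairs $x$ for which $\mathcal N(x)\cap I$ is not a single point. This set is dense. Indeed, let $\cU$ be nonempty and open. Either $\mathcal N(x)\cap I$ is empty throughout $\cU$, and then $\cU\subset\mathcal G_I$, or Lemma \ref{split} with $N=2$ shows that $\cU$ meets $\mathcal G_I$.

For rational $q>0$, let $\mathcal G_q'$ be the set of pairs with $q\notin\mathcal N(x)$. It is open by Lemma \ref{compact}. To see that it is dense, let $x=(\omega,\gamma)$ be smooth and let $\mu\in\C\setminus\{0\}$. The pair $(\overline\mu\omega/\mu,\mu\gamma)$ has the curve $\mu c_x$. A Jordan curve has empty interior, so there are $\mu$ arbitrarily close to $1$ for which $\mu c_x$ avoids $q$.

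By Baire's theorem the intersection of all the sets $\mathcal G_I$ and $\mathcal G_q'$ is a dense $G_\delta$. For $x$ in this intersection, $\mathcal N(x)$ has no isolated point and contains no interval. It is thus a Cantor set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The pairs with $\|\omega\|<k$ form a nonempty open set $\cU\subset\cX$, so (b) follows from Theorem \ref{generic}.

For (a), apply Lemma \ref{split} to this $\cU$, with $\omega=0$, $\gamma(t)=e^{it}$ and $f(z)=z$. The resulting open set $\cU'$ contains a pair whose dilatation vanishes at $0$. Approximate this dilatation by a polynomial vanishing at $0$, and the curve by one which bounds an analytic domain. If the approximation is good enough, the new pair lies in $\cU'$, and hence it has at least $N$ normalized solutions.
\end{proof}

\end{document}
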